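# The exact price of an unknown noise in model selection, and the optimality of resampling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the best leading constant that an oracle inequality can have when the law of the noise is unknown. The setting is fixed-design regression with any nested family of closed models, possibly non-convex. The noise is only assumed invariant under a group, so it may be heteroscedastic, dependent and without any moment. We prove that a leading constant is attainable if and only if it is not ruled out by one obstruction: resampled pure noise that looks like pure signal. Whenever the constant is attainable, a resampling algorithm attains it. For heteroscedastic noise, the criterion for leading constant one extends to non-nested families, and remains sufficient for skewed bounded errors. For nested convex models, a resampling penalty satisfies an oracle inequality as soon as any estimator does. Finally, we evaluate the optimal constant for linear models, sparse vectors and histograms on arbitrary interval partitions.

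## 1 Introduction

A model selection procedure has to decide how much of the fit of each model is due to noise. When the noise level is known, this is well understood. Penalization handles very large collections of models [6], and aggregation gives oracle inequalities with leading constant one in front of the approximation error [14, 10]. When it is unknown, the same data must also tell noise from signal. Resampling is the general-purpose answer to this difficulty. Three questions follow: when is it possible at all, at what cost, and can another method do better?

Arlot [2] introduced resampling penalties and proved that they adapt to heteroscedastic noise, for polynomial families of histograms and bounded data. Related results cover cross-validation for linear estimators [1], $V$-fold procedures for localized bases [18], and the wild bootstrap for ordered linear estimators [19]. Wild refitting [21] bounds the risk of nonlinear estimators, up to the error of a pilot estimator. Local Rademacher penalties [13] apply to general bounded classes, with large constants. All these conditions are sufficient ones.

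More is known for Gaussian noise with a single unknown variance. Baraud, Giraud and Huet [4] prove oracle inequalities when dimensions and complexities are at most a fraction of $n$. Bellec [5] gets leading constant one given an accurate estimate of the variance. Verzelen [20] shows that adaptation to sparsity fails in ultra-high dimension. To our knowledge, no necessary and sufficient condition is available for general models or heteroscedastic noise.

In this article, we answer the three questions for every nested family of closed sets and every compact invariance group of the noise. Exponential collections are included, by grouping their models as suggested in [2]. There is an obvious obstruction. If a model can fit the randomized versions of some vector, these may be read either as noise or as signal, and no estimator can be right in both cases. Theorem 1 shows that this is the only obstruction, and that it gives the exact leading constant. We then treat non-nested families and skewed noise (Theorem 2), come back to penalization (Theorem 3), and compute examples. For nested linear models, the optimal constant is $1/(1-h)$, where $h$ is essentially the largest leverage.

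The algorithm combines three classical ideas: inverting randomization tests (see [3, 9], and [11] for their power), building estimators from tests [7], and the ball intersection argument behind Kirszbraun's theorem [12, 17]. Its test statistic is an offset complexity in the sense of [15]. The new step is Lemma 1, which transfers a resampling bound from one explanation of the data to another, with an arbitrarily small loss in the leading constant.

## 2 A general resampling algorithm

We observe
$$Y=s+\varepsilon\in\mathbb R^n$$
and measure the loss of $\hat s$ by $\|\hat s-s\|^2$, where $\|\cdot\|$ is the Euclidean norm. The models $S_1,\dots,S_M$ are non-empty closed subsets of $\mathbb R^n$, and $d(\cdot,S)$ is the distance to $S$. Let $\mathcal G$ be a closed group of orthogonal matrices. We assume:

**(Ai)** For every $g\in\mathcal G$, $g\varepsilon$ has the same law as $\varepsilon$.

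Resampling a vector $e$ means drawing $We$, with $W$ uniform on $\mathcal G$. We write $\mathbb P_W$ and $\mathbb E_W$ when only $W$ is random.

### Examples of resampling schemes

1. *Signs* (the wild bootstrap). $W$ flips each coordinate independently. This covers independent symmetric errors with arbitrary, unrelated laws.
2. *Block signs.* Given an orthogonal decomposition $\mathbb R^n=\bigoplus_jE_j$, $W$ flips each component. This covers independent symmetric clusters, with any dependence inside a cluster.
3. *Permutations.* This covers i.i.d. errors with any law.
4. *Rotations.* This covers Gaussian noise with an unknown variance.

### Oracle inequalities

The ability of $S_k$ to fit a noise $e$ around a point $t$ is
$$p_{k,t}(e):=\|e\|^2-d^2(t+e,S_k)=\sup_{u\in S_k-t}\big\{2\langle e,u\rangle-\|u\|^2\big\}.\tag{1}$$
It is convex in $e$ and at most $\|e\|^2$. If $S_k$ is linear, with orthogonal projector $\Pi_k$, and $t\in S_k$, it equals $\|\Pi_ke\|^2$.

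The variance term of an oracle inequality is an upper bound on (1). We leave its choice free. Given $\beta\in(0,1/2)$, a *benchmark* is a family $(v_m)_{m\le M}$ such that:

**(V1)** Each $v_m:\mathbb R^n\to[0,\infty)$ is convex, even and $\mathcal G$-invariant.

**(V2)** For all $m,k$, all $t\in S_m$ and all $e$, $\ \mathbb P_W\big(p_{k,t}(We)>\max\{v_m(e),v_k(e)\}\big)\le\beta$.

By (V1), $\lambda\mapsto v_m(\lambda e)$ is non-decreasing on $[0,\infty)$, and $v_m(e-f)\le\frac12v_m(2e)+\frac12v_m(2f)$. We will often assume:

**(N)** $S_1\subset\dots\subset S_M$ and $v_1\le\dots\le v_M$.

Under (N), it suffices to check (V2) for $k=m$. Nested models always have a benchmark, namely the resampled complexity
$$v_m(e)=\sup_{t\in S_m}\ \max_\pm\ \inf_{a\in\mathbb R}\Big\{a+\beta^{-1}\,\mathbb E_W\big(p_{m,t}(\pm We)-a\big)_+\Big\}.\tag{2}$$
Deviation terms and constant remainders can be added to it.

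**Definition.** Let $\kappa,C\ge1$. We say that $\mathrm{OI}(\kappa,C,\alpha)$ holds if some estimator, possibly randomized, satisfies
$$\mathbb P\Big(\|\hat s-s\|^2\le\min_m\big\{\kappa\,d^2(s,S_m)+C\,v_m(C\varepsilon)\big\}\Big)\ge1-\alpha\tag{3}$$
for every $s\in\mathbb R^n$ and every noise satisfying (Ai). We call $\kappa$ the leading constant.

The benchmark is evaluated at the realized noise, so no moment is needed. We define the resampled quantile
$$q_{k,t}(e):=\min\big\{a:\ \mathbb P_W(p_{k,t}(We)>a)\le2\beta\big\}.$$

**Algorithm 1** (Center of the resampling confidence set). *The models are nested, and the parameters are $\eta\in(0,1)$ and $\kappa',L\ge1$.*

1. *Call explanation any triple $(\theta,t,m)$ with $\theta\in\mathbb R^n$ and $t\in S_m$. Its noise is $e=Y-\theta$ and its bias is $b=\theta-t$.*
2. *Accept it if $p_{k,t}(\lambda e)\le q_{k,t}(\lambda e)$ for all $k\ge m$ and both $\lambda\in\{1/\eta,\,1/(1-\eta)\}$.*
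3. *Return the minimizer $\hat s$ of*
$$\Phi(z)=\sup_{(\theta,t,m)\ \text{accepted}}\big\{\|z-\theta\|^2-\kappa'\|b\|^2-L\,v_m(Le)\big\}.$$

**Remark 1.**

1. No pilot estimator is used. Each explanation is tested by resampling its own residuals.
2. Explanations with $\theta=Y$ are always accepted, and the set of accepted $(e,t,m)$ does not depend on $Y$. Hence $\Phi$ is lower semicontinuous in $(Y,z)$ and strongly convex in $z$. When it is finite somewhere, as in all the results below, $\hat s$ is unique and measurable.

## 3 Main results

The obstruction is described by the following *two-point condition*.

**Definition.** We say that $\mathrm{TP}(\kappa,C,\beta)$ holds if, for all $m,k$, all $t\in S_m$ and all $e\in\mathbb R^n$,
$$\mathbb P_W\Big(\|e\|^2\le\kappa\,d^2(t+We,S_k)+C\,v_m(Ce)+C\,v_k(0)\Big)\ge1-\beta.\tag{4}$$

With $h:=1-1/\kappa$, the event in (4) implies
$$p_{k,t}(We)\le h\|e\|^2+C\,v_m(Ce)+C\,v_k(0).\tag{5}$$
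In words, no model fits more than a fraction $h$ of a resampled noise, beyond what the benchmark already allows.

**Theorem 1.** *Assume (V1), and let $\delta\in(0,1]$.*

*(a) $\mathrm{OI}(\kappa,C,\alpha)$ implies $\mathrm{TP}\big((1+\delta)\kappa,\,2C/\delta,\,2\alpha\big)$.*

*(b) Under (N) and (V2), $\mathrm{TP}(\kappa,C,\beta)$ implies $\mathrm{OI}\big((1+\delta)\kappa,\,32C\kappa/\delta,\,4M\beta\big)$. This inequality is satisfied by Algorithm 1 with*
$$\eta=\frac{\delta}{8\kappa},\qquad\kappa'=(1+\delta)\kappa,\qquad L=\frac{4C}{\eta}=\frac{32C\kappa}{\delta}.$$

The conversion of constants does not depend on $n$, on the group or on the shape of the models. The proof of (b) uses two lemmas.

**Lemma 1.** *In the setting of Theorem 1(b), let $(\theta,t,m)$ be accepted, with noise $e$. Then*
$$2\langle e,u\rangle\le\eta\|u\|^2+v_m(Le)\qquad\text{for all }u\in S_m-t.\tag{6}$$
*Moreover, for all $k\ge m$, all $u\in S_k-t$ and every $f\in\mathbb R^n$,*
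$$2\langle e,u\rangle\le(1-\eta)\|u\|^2+(h+4\eta)\|e-f\|^2+3C\big[v_m(Le)+v_k(Lf)\big].\tag{7}$$

In (7), the complexity of the larger model is evaluated at an arbitrary vector $f$, and no longer at $e$.

*Proof.* By (V2), $q_{m,t}\le v_m$. Hence
$$2\langle e,u\rangle-\eta\|u\|^2\le\eta\,p_{m,t}(e/\eta)\le v_m(e/\eta)\le v_m(Le),$$
which is (6).

For (7), write
$$\frac{e}{1-\eta}=(1-\eta)a+\eta a',\qquad a=\frac{e-f}{(1-\eta)^2},\qquad a'=\frac{f}{\eta(1-\eta)}.$$
Apply (5) to $a$. Apply (V2) to $a'$, using that $t\in S_k$. By convexity of $p_{k,t}$, with $\mathbb P_W$-probability at least $1-2\beta$,
$$p_{k,t}\Big(\frac{We}{1-\eta}\Big)\le(1-\eta)h\|a\|^2+C\,v_m(Ca)+C\,v_k(0)+v_k(a').$$
The right-hand side therefore bounds $q_{k,t}(e/(1-\eta))$. Since the explanation is accepted, it also bounds $p_{k,t}(e/(1-\eta))$. Multiplying by $1-\eta$ and using (1), we get
$$2\langle e,u\rangle-(1-\eta)\|u\|^2\le\frac{h\|e-f\|^2}{(1-\eta)^2}+C\,v_m(Ca)+C\,v_k(0)+v_k(a').$$
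As $\eta\le1/8$, we have $(1-\eta)^{-2}\le1+4\eta\le2$. Thus
$$v_m(Ca)\le\tfrac12v_m(4Ce)+\tfrac12v_m(4Cf)\le\tfrac12v_m(Le)+\tfrac12v_k(Lf).$$
Finally, $v_k(0)$ and $v_k(a')$ are at most $v_k(Lf)$. ∎

The second lemma is a form of Kirszbraun's intersection property.

**Lemma 2.** *Let $(\theta_i,b_i,w_i)_{i\in I}$ be any non-empty family in $\mathbb R^n\times\mathbb R^n\times[0,\infty)$ such that*
$$\|\theta_i-\theta_j\|^2\le\|b_i-b_j\|^2+w_i+w_j\qquad\text{for all }i,j.$$
*Then some $z$ satisfies $\|z-\theta_i\|^2\le\|b_i\|^2+w_i$ for all $i$.*

*Proof.* Closed balls are compact, so we may assume that $I$ is finite. By the minimax theorem, $\min_z\max_i\{\|z-\theta_i\|^2-\|b_i\|^2-w_i\}$ is the maximum, over probability vectors $\mu$, of
$$\frac12\sum_{i,j}\mu_i\mu_j\|\theta_i-\theta_j\|^2-\sum_i\mu_i\big(\|b_i\|^2+w_i\big).$$
By assumption, this is at most $-\|\sum_i\mu_ib_i\|^2\le0$. ∎

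*Proof of Theorem 1.* (a) Fix $m,k$, $t\in S_m$ and $e$, and run the estimator on $Y=t+We$. We read these data in two ways.

- The signal is $t$ and the noise is $We$. By (3), $\|\hat s-t\|^2\le Cv_m(Ce)$ with probability at least $1-\alpha$.
- Conditionally on $W$, the signal is $t+We$ and the noise is zero. By (3), $\|\hat s-t-We\|^2\le\kappa d^2(t+We,S_k)+Cv_k(0)$ with probability at least $1-\alpha$.

When both bounds hold, the triangle inequality gives
$$\|e\|^2\le(1+\delta)\big[\kappa d^2(t+We,S_k)+Cv_k(0)\big]+(1+1/\delta)\,Cv_m(Ce).$$
This event depends only on $W$, which proves (a).

(b) *Step 1: the truth is accepted.* By (Ai), $\varepsilon$ has the law of $W\varepsilon$, with $W$ independent of $\varepsilon$. After conditioning, we may assume that $\varepsilon=We_*$ for a fixed $e_*$. The numbers $v_m(L\varepsilon)$ are then deterministic. So are an index $m$ achieving the minimum in the claimed inequality, and a point $t\in S_m$ nearest to $s$.

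The quantiles are $\mathcal G$-invariant, so $(s,t,m)$ fails each test with probability at most $2\beta$. There are at most $2M$ tests. Hence it is accepted with probability at least $1-4M\beta$.

*Step 2: any two accepted explanations are compatible.* Let $(\theta,t,m)$ and $(\theta',t',k)$ be accepted, with $m\le k$, noises $e,e'$ and biases $b,b'$. Put
$$\Delta=\theta'-\theta=e-e',\qquad u=t'-t,\qquad w=v_m(Le),\qquad w'=v_k(Le').$$
Since $b'-b=\Delta-u$,
$$\|b'-b\|^2=\|\Delta\|^2-\big(2\langle\Delta,u\rangle-\|u\|^2\big).\tag{8}$$
Apply (7) to the first explanation, with $f=e'$. Apply (6) to the second one, with $-u\in S_k-t'$. Summing,
$$2\langle\Delta,u\rangle-\|u\|^2\le(h+4\eta)\|\Delta\|^2+4C(w+w').$$
Now $1-h-4\eta=(1-\delta/2)/\kappa\ge1/\kappa'$ and $4C\kappa'\le L$. So (8) gives
$$\|\theta-\theta'\|^2\le\kappa'\|b-b'\|^2+Lw+Lw'.$$

*Step 3: conclusion.* Apply Lemma 2 to the triples $(\theta,\sqrt{\kappa'}\,b,Lw)$. It shows that $\Phi(\hat s)\le0$ for every $Y$. When $(s,t,m)$ is accepted, this yields $\|\hat s-s\|^2\le\kappa'd^2(s,S_m)+Lv_m(L\varepsilon)$. ∎

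**Remark 2.**

1. *If the noise level is known, the leading constant is exactly one.* Assume (N), (V1) and (V2), and suppose that the numbers $a_k=v_k(2\varepsilon)$ are given. Accept $(\theta,t,m)$ when $p_{k,t}(2e)\le a_k$ for all $k\ge m$. In Step 2, we then have
$$2\langle\Delta,u\rangle-\|u\|^2\le\tfrac12p_{k,t}(2e)+\tfrac12p_{k,t'}(2e')\le a_k.$$
Lemma 2 gives a loss at most $\min_m\{d^2(s,S_m)+a_m\}$ with probability at least $1-M\beta$. The excess over one in Theorem 1 is thus the price of not knowing the noise.
2. *Part (a) does not rely on degenerate noise.* One can add an independent $\mathcal N(0,\tau^2I_n)$ vector to $Y$, and let $\tau\to0$ using the continuity of the $v_m$.

For heteroscedastic data, the models may have no natural order, since their complexities depend on where the noise is large. The errors may also be skewed. The next result covers both situations.

**Theorem 2.** *Let $\mathcal G$ be the group of signs. Assume (V1), (V2) and $\mathrm{TP}(\kappa,C,\beta)$, but not (N). Let $h=1-1/\kappa$.*

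*(a) If $\eta\in(0,1/2]$ and $2h<1-\eta$, then $\mathrm{OI}(\kappa',\,4C\kappa'/\eta,\,2M\beta)$ holds with $\kappa'=\big(1-\frac{2h}{1-\eta}\big)^{-1}$.*

*(b) Let $64h<1$, $n\ge3$, $\beta\le1/n$ and $A>0$. There is an estimator with the following property. For every $s$, and every noise with independent centered coordinates in $[-A,A]$, symmetric or not, with probability at least $1-2M^2\beta$,*
$$\|\hat s-s\|^2\le\frac1{1-64h}\min_m\Big\{d^2(s,S_m)+2C\,v_m(32C\varepsilon)+704A^2\ln(1/\beta)\Big\}.$$

*Proof.* A convex sign-invariant function is non-decreasing in each $|e_i|$. Consider two explanations, with the notation of Step 2 but no order between $m$ and $k$. Let $e_0$ be the coordinatewise median of $0$, $e$ and $e'$. Put $\Delta_1=e-e_0$ and $\Delta_2=e'-e_0$. Coordinatewise,
$$|e_0|\le\min\{|e|,|e'|\},\qquad|\Delta_1|\le|e|,\qquad|\Delta_2|\le|e'|,\qquad\Delta_1\Delta_2\le0.$$
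In particular, $\|\Delta_1\|^2+\|\Delta_2\|^2\le\|\Delta\|^2$.

(a) Take $L=4C\kappa'/\eta$, and accept $(\theta,t,m)$ when $p_{k,t}(2e)\le q_{k,t}(2e)$ for all $k$. As in Step 1, the truth is accepted with probability at least $1-2M\beta$. Write
$$2e=(1-\eta)\frac{2\Delta_1}{1-\eta}+\eta\,\frac{2e_0}{\eta}.$$
Apply (5) to the first vector and (V2) to the second, as in Lemma 1. For accepted explanations, this gives
$$2\langle e,u\rangle-\tfrac12\|u\|^2\le\tfrac12p_{k,t}(2e)\le\frac{2h}{1-\eta}\|\Delta_1\|^2+C(w+w').\tag{9}$$
Exchanging the two explanations bounds $2\langle e',-u\rangle-\frac12\|u\|^2$ in the same way, with $\Delta_2$. Summing and using (8),
$$\|\Delta\|^2\le\kappa'\big(\|b-b'\|^2+2Cw+2Cw'\big).$$
We conclude as in Step 3.

(b) We use Maurey's inequality [16]. If $X$ has independent coordinates in $[-B,B]$ and $\varphi$ is convex, then
$$\mathbb E\exp\Big(\inf_y\Big\{\varphi(y)+\frac{\|X-y\|^2}{16B^2}\Big\}\Big)\cdot\mathbb Ee^{-\varphi(X)}\le1.$$
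Let $x=\ln(1/\beta)$. Suppose that $G$ is convex and that $F(z)\le G(y)+a\|z-y\|^2$ for all $y,z$. Take $\varphi=G/(16aB^2)$. By Jensen's and Markov's inequalities, each of the bounds
$$F(X)\le\mathbb EG(X)+16aB^2x,\qquad\mathbb EF(X)\le G(X)+16aB^2x\tag{10}$$
holds with probability at least $1-\beta$.

Fix $k$ and $t$, and write $p=p_{k,t}$ and $\bar p(e)=\mathbb E_Wp(We)$. By convexity, $p(z)\le\frac12p(2y)+2\|z-y\|^2$, and the same holds for $\bar p$. Take $X=2\varepsilon$ and $B=2A$. Symmetrization with an independent copy gives $\mathbb Ep(2X)\le\mathbb E\bar p(4X)$.

Use the first bound in (10) with $(F,G,a)=(p,\frac12p(2\,\cdot),2)$, and the second with $(F,G,a)=(\frac12\bar p(4\,\cdot),\frac14\bar p(8\,\cdot),16)$. With probability at least $1-2\beta$, the vector $e=\varepsilon$ then satisfies
$$p_{k,t}(2e)\le\tfrac14\,\mathbb E_Wp_{k,t}(16We)+1152A^2x.\tag{11}$$

Accept $(\theta,t,m)$ when $e\in[-A,A]^n$ and (11) holds for all $k$. For each $m$, fix $t_m\in S_m$ nearest to $s$. All the explanations $(s,t_m,m)$ are accepted with probability at least $1-2M^2\beta$.

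Now take $L=32C$ and write $16e=\frac12(32\Delta_1)+\frac12(32e_0)$. Integrate (5) and (V2), bounding $p_{k,t}$ by $1024nA^2$ on the exceptional events. We get
$$\mathbb E_Wp_{k,t}(16We)\le512h\|\Delta_1\|^2+C(w+w')+1024A^2.$$
So the right-hand side of (9) can be replaced by $64h\|\Delta_1\|^2+C(w+w')+704A^2x$. We conclude as in (a), with this extra term included in the weights of Lemma 2. ∎

We now state these results in the regime of [2], with polynomially many models and polynomially small failure probabilities. Consider a sequence of problems indexed by $n$ that satisfy (V1) and:

**(P1)** $M\le n^{a}$ for some constant $a$.

**(P2)** For each $\gamma>0$, there is $C_\gamma\ge1$ such that $(C_\gamma v_m)$ satisfies (V2) with $\beta=n^{-\gamma}$, for large $n$.

Let $\kappa_{\rm OI}\in[1,\infty]$ be the infimum of the $\kappa$ such that, for every $\gamma>0$, $\mathrm{OI}(\kappa,C,n^{-\gamma})$ holds for some constant $C$ and all large $n$. Define $\kappa_{\rm TP}$ from TP in the same way.

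**Corollary 1.** *Under (N), for every group,*
$$\kappa_{\rm OI}=\kappa_{\rm TP}.$$
*For signs and arbitrary models, $\kappa_{\rm OI}\ge\kappa_{\rm TP}$, and $\kappa_{\rm OI}\le\kappa_{\rm TP}/(2-\kappa_{\rm TP})$ when $\kappa_{\rm TP}<2$. In particular, $\kappa_{\rm OI}=1$ if and only if $\kappa_{\rm TP}=1$.*

*Proof.* Apply Theorem 1(a) with $\alpha=n^{-\gamma-1}$. Apply Theorems 1(b) and 2(a) with $\beta=n^{-\gamma-a-1}$, to the multiple of $(v_m)$ given by (P2). Then let $\delta$ and $\eta$ tend to zero. ∎

## 4 Links with resampling penalization

Algorithm 1 searches over all explanations, and its output need not belong to a model. For convex models, selection by penalization is enough if one gives up the exact constant. Let $\hat s_m$ be the projection of $Y$ on $S_m$.

**Algorithm 2** (Penalization by resampled residuals).

1. *For each $m$, compute*
$$\mathrm{pen}(m)=K\min_{f\in\mathbb R^n}\big\{v_m(Lf)+\|Y-\hat s_m-f\|^2\big\}.$$
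2. *Select $\hat m\in\arg\min_m\{\|Y-\hat s_m\|^2+\mathrm{pen}(m)\}$.*

With the benchmark (2) and $f=Y-\hat s_m$, this penalty measures how well $S_m$ fits its own resampled residuals. It is a fixed-design counterpart of the penalty of [2]. The minimum over $f$ lets part of the residual be counted as bias.

**Theorem 3.** *Assume that the models are convex, and that (N), (V1), (V2) and $\mathrm{TP}(\kappa,C,\beta)$ hold. Let $L=32C\kappa$ and $K\ge750\,C\kappa^2$. Under (Ai), with probability at least $1-4M\beta$,*
$$\|\hat s_{\hat m}-s\|^2\le88K\min_m\big\{d^2(s,S_m)+v_m(L\varepsilon)\big\}.$$

Combine this with Theorem 1(a), under (P1) and (P2). For nested convex models, resampling penalization then satisfies an oracle inequality with constants independent of $n$ whenever any estimator does.

*Proof.* Take $\delta=1$, so that $\eta=1/(8\kappa)$. As in Step 1, let $m$ achieve the minimum, let $t\in S_m$ be nearest to $s$, and work on the event that $(s,t,m)$ is accepted. Put $b=s-t$ and $R=\|b\|^2+v_m(L\varepsilon)$. By (6),
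$$2\langle\varepsilon+b,u\rangle\le\tfrac58\|u\|^2+2R\qquad\text{for all }u\in S_m-t.\tag{12}$$
Since $\|Y-\hat s_m\|\le\|Y-t\|$, this gives $\|\hat s_m-t\|^2\le16R/3$. Choosing $f=\varepsilon$ in the penalty, we get $\mathrm{pen}(m)\le14KR$.

Let $k=\hat m$, $u=\hat s_k-t$ and $y=\mathrm{pen}(k)/K$. The definition of $\hat m$ gives
$$\|u\|^2+Ky\le2\langle\varepsilon+b,u\rangle+14KR.\tag{13}$$
If $k\le m$, then (12) and (13) yield $\|u\|^2\le43KR$.

Suppose that $k>m$. Let $f$ achieve the minimum in $\mathrm{pen}(k)$, and put $r=Y-\hat s_k-f$. Then $\|r\|^2\le y$, $v_k(Lf)\le y$ and $\varepsilon-f=u+r-b$. As $h+4\eta=1-1/(2\kappa)$,
$$(h+4\eta)\|\varepsilon-f\|^2\le\|u\|^2+6\kappa\big(y+\|b\|^2\big).$$
Insert this in (7), and add $2\langle b,u\rangle\le\frac\eta2\|u\|^2+16\kappa\|b\|^2$. With $B=22C\kappa$, we obtain
$$2\langle\varepsilon+b,u\rangle\le(2-\eta/2)\|u\|^2+B(R+y).\tag{14}$$
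Since $S_k$ is convex and contains $t$, we have $\|u\|^2\le\langle\varepsilon+b,u\rangle$. Hence $\|u\|^2\le16\kappa B(R+y)$.

Now (13) and (14) give $Ky\le17\kappa B(R+y)+14KR$. As $K\ge34\kappa B$, it follows that $y\le29R$, and so $\|u\|^2\le15KR$.

In both cases, $\|\hat s_k-s\|^2\le2\|u\|^2+2R\le88KR$. ∎

## 5 Histograms and other case examples

Corollary 1 turns a question about all estimators into a computation on resampled vectors. We use two consequences of (4).

- *Upper bound.* Let $h<1$. Suppose that for each $\gamma$ there is $C$ such that, for all $m,k$, $t\in S_m$ and $e$,
$$p_{k,t}(We)\le h\|e\|^2+Cv_m(e)\quad\text{with probability at least }1-n^{-\gamma}.\tag{15}$$
Then $\kappa_{\rm TP}\le1/(1-h)$.
- *Lower bound.* If $0\in S_m$ and $v_k(0)=0$, then $\mathrm{TP}(\kappa,C,\beta)$ implies
$$\kappa\,\mathbb E_Wd^2(We,S_k)\ge(1-\beta)\big(\|e\|^2-Cv_m(Ce)\big).\tag{16}$$

We also use convex concentration [8, Theorem 6.10]. A convex $\Lambda$-Lipschitz function of independent signs exceeds its mean by more than $\Lambda\sqrt{8x}$ with probability at most $e^{-x}$. Below, $x$ is a large multiple of $\ln n$, and $\rho>0$ is arbitrarily small.

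### Linear models

Consider block signs. Write $e_j$ for the component of $e$ in $E_j$, and $|e|_\infty=\max_j\|e_j\|$. For linear models, we take
$$v_m(e)=\sum_j\|\Pi_me_j\|^2+\ln(n)\,|e|_\infty^2.$$
The first term is $\mathbb E_W\|\Pi_mWe\|^2$, the variance of the least-squares estimator.

The leverage of block $j$ in $S_k$ is $\sup\{\|\Pi_ke\|^2:\ e\in E_j,\ \|e\|=1\}$. Let $h_{(J)}$ be the maximum over $k$ of the $J$-th largest leverage in $S_k$, or zero if there are fewer than $J$ blocks. Put
$$h^*=\inf_{K>0}\ \limsup_{n\to\infty}\ h_{(\lceil K\ln n\rceil)}.$$

**Proposition 1.** *Assume (P1), and that some model has dimension at most $c\ln n$. Then (P2) holds and $\kappa_{\rm TP}=1/(1-h^*)$. If the models are nested, $\kappa_{\rm OI}=1/(1-h^*)$.*

*Proof.* We have $p_{k,t}(e)\le\|\Pi_ke\|^2+\langle e,z\rangle^2$, where $z$ is the unit vector along $t-\Pi_kt$, or zero. By convex concentration and Hoeffding's inequality, with probability at least $1-3e^{-x}$,
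$$p_{k,t}(We)\le(1+\rho)\sum_j\|\Pi_ke_j\|^2+(10+8/\rho)\,x\,|e|_\infty^2.$$
This gives (P2). Since $\sum_j\|\Pi_ke_j\|^2\le h_{(J)}\|e\|^2+J|e|^2_\infty$, it also gives (15) for every $h>h^*$.

Conversely, let $J=\lceil K\ln n\rceil$ and let $S_k$ achieve $h_{(J)}$. Choose unit vectors $e_j$ in $J$ distinct blocks with $\|\Pi_ke_j\|^2\ge h_{(J)}$, and let $e$ be their sum. Then $\mathbb E_Wd^2(We,S_k)\le J(1-h_{(J)})$. The small model has $v_m(e)\le(c+1)\ln n$. So (16) gives
$$\kappa(1-h_{(J)})\ge(1-\beta)\big(1-C^3(c+1)/K\big).$$
This inequality is trivial if there are fewer than $J$ blocks. Let $n\to\infty$, then $K\to\infty$. ∎

For nested regular histograms whose finest cells contain $\ell$ points, the optimal leading constant under heteroscedastic noise is therefore
$$\kappa_{\rm OI}=\frac{\ell}{\ell-1}.$$
Two points per cell are necessary and sufficient for an oracle inequality, and leading constant one needs $\ell\to\infty$. With $D_m$ equal cells, the variance term is $D_m\|\varepsilon\|^2/n$, without any regularity of the noise level.

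### Sparse vectors

From now on, $\mathcal G$ is the group of signs, and $\|e\|_{(m)}^2$ is the sum of the $m$ largest $e_i^2$.

**Proposition 2.** *Let $M\le n$ with $M/\ln n\to\infty$, and let $v_m(e)=\|e\|_{(m)}^2+\ln(n)|e|_\infty^2$. If $S_m$ is the set of non-negative vectors with at most $m$ non-zero coordinates, then $\kappa_{\rm OI}=2$. Without the sign constraint, $\kappa_{\rm OI}=\infty$.*

*Proof.* For $t\in S_m$, we have $p_{m,t}(e)\le2\|e\|^2_{(m)}$, which gives (P2). In the non-negative case, Hoeffding's inequality shows that, with probability at least $1-e^{-x}$,
$$d^2(t+We,S_k)\ge\sum_{i:\,t_i=0}e_i^2\,\mathbf 1_{W_ie_i<0}\ge\tfrac12\big(\|e\|^2-\|e\|^2_{(m)}\big)-\sqrt{x/2}\,|e|_\infty\|e\|.$$
So (15) holds for every $h>1/2$.

For the lower bounds, apply (16) with $m=1$, $k=M$ and $e$ the indicator of $M$ coordinates. The expected squared distance is $M/2$ with the sign constraint, and zero without it. ∎

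### Histograms on all interval partitions

Fix $\ell\ge1$. Let $S_m$ be the set of vectors that are constant on the cells of some partition of $\{1,\dots,n\}$ into at most $m$ intervals, each of length at least $\ell$. Here $M=\lfloor n/\ell\rfloor$, and $S_M$ is a union of exponentially many linear models. We take $v_m(e)=\ln(n)\,\|e\|^2_{(m)}$.

**Proposition 3.** *If $\ell=1$, then $\kappa_{\rm OI}=\infty$. If $\ell\ge2$, then $\ell/(\ell-1)\le\kappa_{\rm OI}\le24$. If $\ell>96$, then $\kappa_{\rm OI}\le\ell/(\ell-96)$.*

*Proof.* By Hoeffding's inequality, with probability at least $1-2n^2e^{-x}$, every interval $I$ satisfies
$$T_I:=\frac1{|I|}\Big(\sum_{i\in I}W_ie_i\Big)^2\le2x\max_{i\in I}e_i^2.\tag{17}$$
If $u$ is constant on the cells $I$ of a partition, then $2\langle We,u\rangle-\|u\|^2\le\sum_IT_I$. A difference of two elements of $S_m$ has at most $2m$ cells, so (P2) holds.

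*Lower bounds.* The set $S_M$ contains a linear space of dimension $M$. For $e=(1,\dots,1)$, this gives $\mathbb E_Wd^2(We,S_M)\le n-M$. Apply (16) with $m=1$.

*The bound 24.* By symmetry, assume that $e_i\ge0$ for all $i$. Let $t\in S_m$, $t'\in S_k$ and $y=t+We$. Call $i$ regular if $1<i<n$ and $t_{i-1}=t_i=t_{i+1}$. At most $2m$ indices are not regular. Put
$$Z=\sum_{i\text{ regular}}e_i^2\,\mathbf 1\{W_{i-1}=W_{i+1}=-W_i\}.$$
Since $\ell\ge2$, each $i$ has a neighbor $j$ with $t'_j=t'_i$. If $i$ contributes to $Z$, then
$$(y_i-t_i')^2+(y_j-t_j')^2\ge\tfrac12(y_i-y_j)^2\ge\tfrac12e_i^2.$$
Each index is used at most three times, so $d^2(y,S_k)\ge Z/6$. By the bounded differences inequality, with probability at least $1-e^{-x}$,
$$Z\ge\tfrac14\big(\|e\|^2-2\|e\|^2_{(m)}\big)-3\sqrt{x/2}\,|e|_\infty\|e\|.$$
Hence (15) holds for every $h>23/24$.

*Large $\ell$.* Consider the common refinement of the partitions of $t$ and $t'$. A cell shorter than $\ell$ has an end at a break of the partition of $t$. There are at most $2m$ such cells, and by (17) they contribute at most $4x\|e\|^2_{(m)}$ to $\sum_IT_I$. Cut the other cells into pieces with lengths in $[\ell,2\ell)$, which can only increase the sum.

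Fix a grid of consecutive blocks $B$ of length $\ell$, the last one possibly shorter. Let $U_B$ be the maximum of $|\sum_{i\in I}W_ie_i|$ over the intervals $I\subset B$. A piece meets at most three blocks, and a block meets at most two pieces. The pieces thus contribute at most $6N^2$, where $N^2=\ell^{-1}\sum_BU_B^2$.

Doob's inequality gives $\mathbb E_WU_B^2\le16\sum_{i\in B}e_i^2$, so $\mathbb E_WN\le4\|e\|/\sqrt\ell$. Moreover, $N$ is a convex and $|e|_\infty$-Lipschitz function of the signs. By convex concentration, (15) holds for every $h>96/\ell$. ∎

### On what remains open

The results concern the loss at the design points and the constant in front of the approximation error. The constant in front of the variance term is not optimized, so the upper bounds do not contain the pathwise asymptotic optimality proved for histograms in [2]. Algorithm 1 is not claimed to be computationally efficient. For non-nested families with $\kappa_{\rm TP}>1$, the exact value of $\kappa_{\rm OI}$ is not determined here.
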